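\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\cut}{\mathbin{\backslash\!\backslash}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathfrak s}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof that Heegaard Floer homology detects fibred $3$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ni's theorem that $HF^+$ detects fibres of genus
at least two in closed $3$--manifolds. The proof is an induction along one
sutured manifold hierarchy. From Floer theory it needs only the adjunction
inequality, the surgery exact triangle and the Euler characteristic.
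\end{abstract}

\section{Introduction}

The Heegaard Floer homology \cite{OSzAnn1} of a closed $3$--manifold
determines its Thurston norm \cite{OSzGenus}, and knot Floer homology
recognizes fibred knots \cite{Gh,NiKnot}. Ni \cite{NiClosed} proved that
fibrations of closed manifolds can be recognized as well. For a closed
connected surface $F\subset Y$ of genus $g$, write
$$H(Y,F)=HF^+(Y,[F],g-1)=
\bigoplus_{\langle c_1(\s),[F]\rangle=2g-2}HF^+(Y,\s).$$

\begin{thm}[Ni]\label{Main}
Let $F$ be a closed connected surface of genus $g\ge2$ in a closed
irreducible $3$--manifold $Y$. If $H(Y,F)\cong\Z$, then $F$ is a fibre of a
fibration of $Y$ over the circle.
\end{thm}

For the converse see \cite[Theorem 5.2]{OSzSympl}, and for genus one see
\cite{AiNi}.

The proof in \cite{NiClosed} uses taut foliations, contact invariants and
characteristic product pairs to find a product region in the complement of
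$F$. It then uses twisted coefficients to reduce to the theorem on fibred
knots. The monopole version \cite{NiAdd} finds the same region and then
quotes the product detection theorem of Kronheimer and Mrowka \cite{KM}.
By Lekili's work \cite{Le}, Juh\'asz's product detection theorem
\cite{Ju,JuPoly} can also serve for the last step.

The proof below uses none of these results, nor the detection of the
Thurston norm. It rests on three basic facts from \cite{OSzAnn2} and on
classical theorems of Gabai and Thurston, all stated in
Section~\ref{Prelim}. There are three steps.

\noindent(I)\quad Suppose that $Y$ cut along $F$ is the union of a sutured
manifold $G$ and a product $W\times I$, where the \emph{window} $W$ is
connected and has large genus. Let $G\rightsquigarrow G'$ be a step in a
hierarchy. After regluing $Y$ along $F$, we write down surfaces $F_m$, in
classes $m[F]+\theta$, whose complements have the same form with $G'$ in
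place of $G$. The group $H(Y,F_m)$ is a summand of $H(Y,F)$.

\noindent(II)\quad A hierarchy ends with a product, so (I) and induction
give $H(Y,F)\ne0$ whenever $G$ is taut.

\noindent(III)\quad If $H(Y,F)\cong\Z$, the same induction shows that $F_m$
is a fibre. By (II), the Thurston norm is linear on the segment joining
$m[F]+\theta$ to $m[F]-\theta$. Hence $[F]$ is in the interior of a fibred
cone.

The closest earlier work is Ni's paper \cite{NiHier} on Gabai's internal
hierarchy \cite{GInt}. That paper also reaches a surface bundle by
alternately regluing and changing the surface. It reproves the Thurston
norm theorem in this way, and refines both that theorem and
Theorem~\ref{Main}. We claim no novelty for this outline, or for completing
it with Thurston's theorem on fibred cones. The simplification is in
step~(I). In \cite{NiHier} each step has to produce a taut surface whose
complement has smaller reduced complexity, an invariant defined by first
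decomposing along a maximal family of product annuli and disks. Two
technical sections are devoted to this. Here the hierarchy is fixed in
advance, and we only check that the window stays connected. Connectedness
allows every surface of the hierarchy to be extended across the window. We
need no complexity, no maximal family of annuli or horizontal surfaces, and
no topological proof that $F_m$ is taut.

\begin{rem}
Several other ideas are borrowed. Closures, the extension of decomposing
surfaces into them, and the comparison of $H(Y,F_m)$ with $H(Y,F)$ come from
\cite{KM}. The use of two oppositely oriented decompositions goes back to
\cite{Gh,NiKnot}. Following a hierarchy until a class reaches the closure
of a fibred cone is also the mechanism of Agol's virtual fibring theorem
\cite{Ag}.
\end{rem}

\section{Preliminaries}\label{Prelim}

Manifolds and surfaces are oriented, coefficients are integral unless
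indicated, and $x$ is the Thurston norm. The symbol $\cut$ means cutting
open. A \emph{pair} $(Y,F)$ consists of a closed connected $3$--manifold and
a closed connected non-separating surface of genus $g\ge2$. We always write
$M=Y\cut F$ and regard it as a sutured manifold with no sutures and with
$R_\pm=F_\pm$, the two copies of $F$. Thus $F$ is a fibre exactly when $M$
is a product. To \emph{reglue} is to change the orientation-preserving
identification of $F_+$ with $F_-$.

A class $\theta\in H_2(Y)$ is \emph{primitive on $F$} if its Poincar\'e dual
restricts to a primitive element of $H^1(F)$. We write $\theta|_M$ for its
image in $H_2(M,\partial M)\cong H^1(M)$. The kernel of
$\theta\mapsto\theta|_M$ is $\Z[F]$.

\subsection{Heegaard Floer homology}

We use the following three facts.

\smallskip
\noindent{\bf Adjunction inequality} \cite[Theorem 7.1]{OSzAnn2}. If
$HF^+(Y,\s)\ne0$, then
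\begin{equation}\label{Adj}
|\langle c_1(\s),h\rangle|\le x(h)\qquad\text{for all }h\in H_2(Y;\R).
\end{equation}

\noindent{\bf Exact triangle} \cite[Section 9]{OSzAnn2}. For a framed knot
$K\subset Y$, the groups $HF^+$ of $Y$, $Y_0(K)$ and $Y_1(K)$ fit into an
exact triangle. If $F$ is a closed surface disjoint from $K$, the triangle
splits according to the value of $\langle c_1(\s),[F]\rangle$.

\smallskip
\noindent{\bf Euler characteristic.} For a pair $(Y,F)$, let
$\Delta=\sum a_jq^j$ be the order of the first homology of the infinite
cyclic cover dual to $F$, as a $\Z[q^{\pm1}]$--module, normalized so that
$a_j=a_{-j}$. Then for $i>0$
\begin{equation}\label{Euler}
\sum_{j\ge1}j\,a_{i+j}=
\sum_{\langle c_1(\s),[F]\rangle=2i}\pm\chi\big(HF^+(Y,\s)\big).
\end{equation}
This is the identification of $\chi(HF^+)$ with Turaev's torsion
\cite[Theorems 5.2 and 5.11]{OSzAnn2}, together with the fact that this
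torsion specializes to $\Delta/(q-1)^2$ \cite{Tu}.

\smallskip
The first part of the next lemma is due to Ozsv\'ath and Szab\'o
\cite[Lemma 5.4]{OSzSympl}. We include the argument.

\begin{lem}\label{Reglue}
Let $(Y,F)$ be a pair.

{\rm(1)} Regluing does not change $H(Y,F)$.

{\rm(2)} If $\alpha\in H^1(M)$ is primitive on both $F_+$ and $F_-$, then
after regluing $\alpha=\theta|_M$ for a class $\theta$ which is primitive on
$F$.
\end{lem}
\begin{proof}
(1) It suffices to change the gluing by a Dehn twist along a non-separating
curve. This is a $\pm1$--surgery on that curve in a parallel copy of $F$,
with the surface framing. In the $0$--surgery, $F$ is homologous to a
surface of genus $g-1$. By (\ref{Adj}) the third term of the exact triangle
vanishes in the summand where $\langle c_1(\s),[F]\rangle=2g-2$.

(2) The mapping class group acts transitively on primitive classes, so we
can make the two restrictions of $\alpha$ agree. Then $\alpha$ extends over
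$Y$.
\end{proof}

\subsection{Sutured manifolds and fibred cones}

We use the standard terminology of \cite{G1,Ju}. A sutured manifold $G$,
with annuli $\gamma$, is \emph{balanced} if $\chi(R_+)=\chi(R_-)$ and none
of $G,R_+,R_-$ has a closed component. It is \emph{taut} if it is
irreducible and $R_+\cup R_-$ is incompressible and norm minimizing in
$H_2(G,\gamma)$. We write $G(S)$ for the result of decomposing $G$ along
$S$. It is obtained from $G\cut S$ by adding to $R_+$ the copy of $S$ whose
normal points outward, and adding the other copy to $R_-$.

A decomposition is \emph{good} if $S$ is nonempty, has no closed
components, and every component of $\partial S$ meets both $R_+$ and $R_-$.
In that case $S$ meets $R_\pm$ in arcs and $\gamma$ in essential arcs.

\begin{thm}[Gabai]\label{Hier}
Every taut balanced sutured manifold is reduced to a product by a finite
sequence of good decompositions of balanced sutured manifolds.
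\end{thm}

This is \cite[Theorem 4.2]{G1} in the form \cite[Theorem 8.2]{Ju}. The
surfaces are made good by finger moves of their boundaries, which do not
change the decompositions \cite[Lemma 4.5]{Ju}.

\begin{thm}[Gabai]\label{Exist}
Let $(Y,F)$ be a pair with $M$ taut. Let $c_\pm\subset F_\pm$ be
non-separating oriented simple closed curves which are homologous in $M$.
Then there is a surface $S\subset M$, without closed components, such that
$\partial S=c_+-c_-$ and $M(S)$ is taut.
\end{thm}

This follows from \cite[Lemmas 0.6 and 0.7]{G2}; a more general statement
is recorded in \cite[Section 2]{NiHier}.

\begin{thm}[Thurston]\label{Cone}
Let $h\in H_2(Y)$ be the class of a fibre of genus at least two. There is a
linear function $\ell\le x$ on $H_2(Y;\R)$ such that $h$ lies in the
interior of the convex cone $\{x=\ell\}$. Every connected incompressible
surface whose class lies in this interior is a fibre.
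\end{thm}

By \cite[Theorem 5]{Th} the integral classes in the interior are fibred,
and an incompressible surface homologous to a fibre is isotopic to it
\cite[Lemma 5.1]{EL}.

\section{The homology of the cut-open manifold}

Part (2) of the next proposition is essentially
\cite[Proposition 3.1]{NiClosed}. We deduce it directly from (\ref{Euler}).

\begin{prop}\label{Homology}
Let $(Y,F)$ be a pair.

{\rm(1)} If $F$ is a fibre, then $H(Y,F)\ne0$.

{\rm(2)} If $H(Y,F)\cong\Z$, then both maps
$i_\pm\colon H_1(F_\pm)\to H_1(M)$ are isomorphisms.
\end{prop}
\begin{proof}
By Mayer--Vietoris, the first homology of the infinite cyclic cover is the
cokernel of
$$qi_+-i_-\colon H_1(F)[q^{\pm1}]\to H_1(M)[q^{\pm1}].$$
Since $\partial M$ has total genus $2g$, we have $b_1(M)\ge2g$. If
$b_1(M)>2g$, then $\Delta=0$. Otherwise $\Delta=d\cdot\det(qA_+-A_-)$ up to
a unit, where $d$ is the order of the torsion of $H_1(M)$ and $A_\pm$ are
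the matrices of $i_\pm$ modulo torsion. In either case $a_j=0$ for $j>g$,
so the left side of (\ref{Euler}) for $i=g-1$ is $a_g$. Moreover
$a_g=\pm1$ if and only if $b_1(M)=2g$ and
$d=|\det A_+|=|\det A_-|=1$, that is, if and only if both $i_\pm$ are
isomorphisms. Both claims follow.
\end{proof}

\section{Closures of sutured manifolds}

\begin{defn}
A pair $(Y,F)$ is a \emph{closure} of a balanced sutured manifold $G$, with
\emph{window} $W$, if $W$ is a connected surface and
$$M=G\cup(W\times I),$$
where $\partial W\times I$ is glued to $\gamma$, and
$F_+=R_+\cup(W\times1)$, $F_-=R_-\cup(W\times0)$. A statement holds for all
\emph{large} closures of $G$ if it holds whenever the genus of $W$ exceeds
some constant depending only on $G$.
\end{defn}

\begin{defn}
Let $(Y,F)$ be a pair. A properly embedded surface $S\subset M$ is
\emph{admissible} if it has no closed components and each of
$c_\pm=S\cap F_\pm$ is nonempty and has connected complement in $F_\pm$.
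\end{defn}

If $S$ is admissible, then $M(S)$ is balanced. Also, some loop in $F_\pm$
meets $c_\pm$ exactly once, so Lemma~\ref{Reglue}(2) applies to the class
of $S$.

\subsection{Changing the surface}

\begin{prop}\label{Spiral}
Let $(Y,F)$ be a pair, let $S\subset M$ be admissible, and let
$\theta\in H_2(Y)$ satisfy $\theta|_M=[S]$. For all large $m$ there is a
surface $F_m\subset Y$ with $[F_m]=m[F]+\theta$ such that:

{\rm(1)} $(Y,F_m)$ is a closure of $M(S)$, and the genus of its window tends
to infinity with $m$;

{\rm(2)} every $\s$ which contributes a nonzero summand to $H(Y,F_m)$ also
contributes to $H(Y,F)$. In particular $H(Y,F_m)$ is a direct summand of
$H(Y,F)$.
\end{prop}
\begin{proof}
{\sl The surface.} Write $Y=M\cup(F\times[0,1])$, with $F\times0=F_+$ and
$F\times1=F_-$. Choose smooth maps $u_0,u_1\colon F\to\R/\Z$ having $0$ as a
regular value, with preimages $c_+$ and $c_-$, cooriented as $S$ is. Both
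maps represent the restriction of the dual of $\theta$. Hence $u_1=u_0+f$
for a smooth function $f\colon F\to\R$. When $f+m>1$, put
$$U_m=\big\{(p,t)\in F\times[0,1] : u_0(p)+t\,(f(p)+m)=0\text{ in }\R/\Z\big\},
\qquad F_m=S\cup U_m.$$
The surface $U_m$ has boundary $c_+\cup c_-$ and is positively transverse to
the vertical arcs $p\times[0,1]$. So $F_m$ is a closed oriented surface, and
$[F_m]\in\theta+\Z[F]$. Raising $m$ by one adds one intersection with a
generic vertical arc, so it adds $[F]$ to $[F_m]$. After adding an integer
to $f$, we have $[F_m]=m[F]+\theta$.

On the infinite cyclic cover
$\widetilde F=\{(p,s)\in F\times\R: s\equiv u_0(p)\}$, the maps $u_0,u_1$
lift to $s_0=s$ and $s_1=s+f(p)$. The map
$(p,s)\mapsto\big(p,-s/(f(p)+m)\big)$ identifies
$$P_m=\{s_0\le0,\ s_1\ge-m\}\subset\widetilde F$$
with $U_m$. For each integer $j$, the set $\{j\le s_i\le j+1\}$ is a copy of
$F\cut c_+$ or $F\cut c_-$. These copies are connected and consecutive ones
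meet, because $S$ is admissible. Fix an integer $k>\max|f|$. For $m\ge3k$,
$$P_m=\{k-m\le s_0\le0\}\cup\{-m\le s_1\le-k\}$$
is a union of two connected sets which meet, so it is connected. Its number
of boundary components does not depend on $m$, and
$\chi(P_{m+1})=\chi(P_m)+\chi(F)$. So its genus tends to infinity. As $S$
has no closed components, $F_m$ is connected. Its class is nonzero, so
$(Y,F_m)$ is a pair for large $m$. Also
\begin{equation}\label{Chi}
\chi(F_m)=m\chi(F)+b
\end{equation}
for a constant $b$.

{\sl Proof of} (1). The surface $U_m$ cuts the vertical arcs into segments.
Those with both ends on $U_m$ run from $(p,s)$ to $(p,s-1)$, where
$(p,s)\in P_{m-1}$. They fill a product $P_{m-1}\times I$.

The segments starting on $F_+$ are parametrized by
$\{-1\le s_0\le0\}\cong F_+\cut c_+$. They form a collar whose thickness is
zero along the negative side of $c_+$ and positive along the positive side.
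Attaching this collar to $M\cut S$ rounds the corner where $F_+$ meets the
copy of $S$ with outward normal. It replaces the corner with the other copy
by a vertical annulus over each component of $c_+$. The segments ending on
$F_-$ do the same there, with the two copies of $S$ exchanged. The result is
the sutured manifold $M(S)$, and its annuli are glued to
$\partial P_{m-1}\times I$. Thus
$$Y\cut F_m=M(S)\cup(P_{m-1}\times I).$$

{\sl Proof of} (2). Suppose $HF^+(Y,\s)\ne0$ and
$\langle c_1(\s),[F_m]\rangle=-\chi(F_m)$. By (\ref{Chi}) and (\ref{Adj}),
$$m\,\big|\langle c_1(\s),[F]\rangle+\chi(F)\big|
=|b+\langle c_1(\s),\theta\rangle|\le|b|+x(\theta).$$
When $m>|b|+x(\theta)$, this forces $\langle c_1(\s),[F]\rangle=-\chi(F)$.
\end{proof}

\subsection{Following a hierarchy}

\begin{lem}\label{Step}
Let $G\rightsquigarrow G'$ be a good decomposition of balanced sutured
manifolds. Every closure of $G$ with window of sufficiently large genus can
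be reglued to a pair $(Y,F)$ with the following property. There are a class
$\theta$, primitive on $F$, and surfaces $F_m$ in the classes $m[F]+\theta$
for large $m$, such that $H(Y,F_m)$ is a direct summand of $H(Y,F)$ and
$(Y,F_m)$ is a closure of $G'$ with window genus tending to infinity.
\end{lem}
\begin{proof}
The decomposing surface $S$ meets $\gamma$ in $2n>0$ arcs, which we may take
to be vertical. Consider a closure whose window $W$ has genus at least $n$,
and write $S\cap\gamma=Z\times I$ with $Z\subset\partial W$. The sutures
bound in $G$, so they cross $S$ positively at $n$ points of $Z$ and
negatively at the other $n$. Join the positive points to the negative ones
by a system $a\subset W$ of $n$ disjoint arcs such that $W'=W\cut a$ is
connected. This can be done one arc at a time: in a connected surface of
positive genus any two boundary points are joined by a non-separating arc,
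and cutting along it lowers the genus by at most one.

The oriented surface $S^*=S\cup(a\times I)\subset M$ is admissible. Indeed,
$S\cap R_\pm$ consists of arcs and $R_\pm$ has no closed components, so every
component of $R_\pm\cut S$ is adjacent to the connected surface $W'$. By
Lemma~\ref{Reglue}(2) and Proposition~\ref{Spiral}, it remains to show that
a closure of $M(S^*)$ with window $P$ is also a closure of $G'$, with a
window containing $P$.

The surface $S^*$ cuts $\gamma$ into rectangles and annuli, which are
product disks and product annuli in $M(S^*)$. Decomposing along them gives
the same result as decomposing $G$ along $S$ and $W\times I$ along
$a\times I$, namely $G'\sqcup(W'\times I)$. Hence $M(S^*)\cup(P\times I)$ is
obtained by gluing $G'$, $W'\times I$ and $P\times I$ along vertical
rectangles and annuli. Shrink $G'$ by removing a collar of its annuli. Its
complement is then a product $W''\times I$, where $W''$ is the union of $P$,
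$W'$ and one annular collar for each suture of $G'$. The surface $W'$ is
attached to $P$ along the sides of $a$, and each collar is attached to $P$
or to $W'$. So $W''$ is connected, and is the required window.
\end{proof}

\begin{prop}\label{Nonzero}
If $G$ is taut and balanced, then $H(Y,F)\ne0$ for all large closures
$(Y,F)$ of $G$.
\end{prop}
\begin{proof}
We induct on the length of a hierarchy as in Theorem~\ref{Hier}. If $G$ is a
product, then $F$ is a fibre and Proposition~\ref{Homology}(1) applies.
Otherwise apply Lemma~\ref{Step} to the first decomposition; regluing does
not change $H(Y,F)$. For large $m$ the summand $H(Y,F_m)$ is nonzero by
induction.
\end{proof}

\section{Proof of the main theorem}

\begin{lem}\label{Near}
Let $(Y,F)$ be a pair with $M$ irreducible and $H(Y,F)\cong\Z$, and let $\s$
be the $\mathrm{Spin}^c$ structure which supports this group. Let $\theta$
be primitive on $F$. Then there is a taut balanced sutured manifold $G$ such
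that, for large $m$, the class $m[F]+\theta$ is represented by a surface
$F_m$ for which $(Y,F_m)$ is a closure of $G$, with window genus tending to
infinity. Moreover, for large $m$,
$$H(Y,F_m)\cong\Z\qquad\text{and}\qquad
x(m[F]+\theta)=\langle c_1(\s),m[F]+\theta\rangle.$$
\end{lem}
\begin{proof}
By (\ref{Adj}), $x([F])=2g-2$. So $F$ is norm minimizing and
incompressible, and $M$ is taut. Represent the primitive class
$\theta\cap[F]\in H_1(F)$ by a simple closed curve. Its two copies
$c_\pm\subset F_\pm$ are homologous in $M$, since their difference is the
boundary of $\theta|_M$. Theorem~\ref{Exist} gives an admissible surface $S$
with this boundary such that $G=M(S)$ is taut. By
Proposition~\ref{Homology}(2) a class in $H^1(M)$ is determined by its
restriction to $F_+$, so $[S]=\theta|_M$.

Take the surfaces $F_m$ of Proposition~\ref{Spiral}. For large $m$ we have
$H(Y,F_m)\ne0$ by Proposition~\ref{Nonzero}, so
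$H(Y,F_m)=HF^+(Y,\s)\cong\Z$ by Proposition~\ref{Spiral}(2). In particular
$\langle c_1(\s),[F_m]\rangle=-\chi(F_m)\ge x([F_m])$. The reverse
inequality is (\ref{Adj}).
\end{proof}

\begin{lem}\label{Limit}
Let $(Y,F)$ be a pair with $H(Y,F)\cong\Z$, and let $\theta$ be primitive on
$F$. If $m[F]+\theta$ is the class of a fibre of genus at least two for all
large $m$, then $F$ is a fibre.
\end{lem}
\begin{proof}
The surface bundle $Y$ is irreducible. So is $M$, because the
non-separating surface $F$ cannot lie in a ball. Apply Lemma~\ref{Near} to
both $\theta$ and $-\theta$. For large $m$, the linear function $c_1(\s)$
agrees with $x$ at both classes $h_\pm=m[F]\pm\theta$.

Let $\ell$ be given by Theorem~\ref{Cone} for the fibred class $h_+$. Near
$h_+$ we have $c_1(\s)\le x=\ell$, with equality at $h_+$, so
$c_1(\s)=\ell$. Therefore $h_-$ lies in the convex cone $\{x=\ell\}$, while
$h_+$ lies in its interior. Their midpoint $m[F]$ lies in the interior too,
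and so does $[F]$. As $F$ is incompressible, it is a fibre.
\end{proof}

\begin{prop}\label{Fibre}
Let $G$ be taut and balanced. For all large closures $(Y,F)$ of $G$, if
$H(Y,F)\cong\Z$ then $F$ is a fibre.
\end{prop}
\begin{proof}
We induct on the length of a hierarchy again, the case of a product being
clear. Regluing affects neither the hypothesis nor the conclusion, so we may
take $\theta$ and $F_m$ from Lemma~\ref{Step}, applied to the first
decomposition. For large $m$, the group $H(Y,F_m)$ is a summand of $\Z$, and
it is nonzero by the proof of Proposition~\ref{Nonzero}. So it is $\Z$, and
$F_m$ is a fibre by induction. By Lemma~\ref{Limit}, $F$ is a fibre.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Since $H(Y,F)\ne0$ and $2g-2\ne0$, the class $[F]$ is nonzero. So $(Y,F)$ is
a pair, and $M$ is irreducible because $Y$ is. By
Proposition~\ref{Homology}(2), a primitive class in $H^1(M)$ is primitive on
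both $F_+$ and $F_-$. By Lemma~\ref{Reglue} we may reglue, keeping $M$ and
$H(Y,F)$ unchanged, so that some $\theta\in H_2(Y)$ is primitive on $F$.

For large $m$, the surfaces $F_m$ of Lemma~\ref{Near} are fibres by
Proposition~\ref{Fibre}. Then $F$ is a fibre by Lemma~\ref{Limit}. Thus $M$
is a product, and $F$ is a fibre in the original manifold as well.
\end{proof}

\end{document}
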